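\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\w}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\cl}{\overline}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\GA}{\mathbf{GA}}
\newcommand{\CW}{\mathbf{CW}}
\newcommand{\PPI}{\mathbf{PPI}}
\newcommand{\HS}{\mathbf{HS}}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\Meas}{\mathbf{Measuring}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\begin{document}

\title[Hereditarily normal manifolds: a shorter proof]{A Shorter Proof that
Hereditarily Normal Manifolds of Dimension $>1$ May All Be Metrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dow and Tall showed, without large cardinals, that consistently all
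hereditarily normal manifolds of dimension $>1$ are metrizable. We give a
shorter proof, in which their coherent Souslin tree is replaced by a tree
whose square is special off the diagonal. One poset with finite conditions,
together with the usual poset for Measuring, then suffices.
\end{abstract}

\section{The manifold problem of Nyikos}

Manifolds in this paper are Hausdorff and locally Euclidean, with no
countability assumption. Perfectly normal non-metrizable manifolds exist
under CH \cite{RZ} and do not exist under $\mathrm{MA}+\neg\mathrm{CH}$
\cite{Rudin}. The long line is a hereditarily normal example in ZFC, and
Nyikos asked whether such examples can be ruled out in higher dimensions.
Starting from a supercompact cardinal, he ruled out those that are also
hereditarily collectionwise Hausdorff \cite{Nyikos}. Dow and Tall \cite{DT}
gave the complete answer, which we prove here anew.

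\begin{theorem}\label{main}
If ZFC is consistent, then so is ZFC together with the statement that all
hereditarily normal manifolds of dimension $>1$ are metrizable.
\end{theorem}

In \cite{DT} the conclusion is derived from a conjunction $\GA$ of four
axioms, which is made to hold after forcing with a coherent Souslin tree.
The hard step is a properness proof for the axiom $\PPI^+$. A condition there
mentions several nodes on each level, and by coherence all of them have to be
reflected at once. This calls for a symmetric maximal filter on products of
the space, indexed by the branches of the tree.

Two changes remove that step. With a tree whose square is special off the
diagonal, a reflected condition can be made to miss the given nodes that lie
off the generic branch, so only one node on each level matters. Also,
hereditary normality reduces $\PPI^+$ to two special cases, and these yield
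to the same poset that replaces the $P$-ideal dichotomy. Beyond textbook
material, we quote only the existence of the tree and the two iteration
theorems stated in \S\ref{con}.

We need some notation. An \emph{atlas} for a $d$-manifold $X$ is a sequence
$\langle\varphi_\xi:\xi<\w_1\rangle$ of open embeddings $\mathbb R^d\to X$
whose ranges cover $X$. Let $Y_\alpha$ be the union of the first $\alpha$
ranges. A \emph{ball} (of $Y_\alpha$) is the image of a closed rational ball
under some $\varphi_\xi$ (with $\xi<\alpha$). A set is \emph{bounded} if it
lies in some $Y_\alpha$, and $X$ is of \emph{Type I} if each $\cl{Y_\alpha}$
is bounded. Countably compact subsets of $X$ are closed and sequentially
compact, and the bounded ones are compact.

A family $\langle p_\delta:\delta\in E\rangle$, with $E\subseteq\w_1$, is
\emph{left-separated} if
$p_\delta\notin\cl{\{p_\alpha:\alpha\in E\cap\delta\}}$ for all
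$\delta\in E$. Such a family has only countably many terms in each ball, so
it becomes discrete when $E$ is intersected with a suitable club.

\begin{definition}
A sequence $\langle K_\alpha:\alpha\in C\rangle$ of non-empty subsets of $X$,
indexed by a club, is \textbf{irreducible} if, whenever $H\subseteq C$ is
unbounded and $p_\alpha\in K_\alpha$ for $\alpha\in H$, we have
$K_\delta\subseteq\cl{\{p_\alpha:\alpha\in H\cap\delta\}}$ for club many
$\delta$.
\end{definition}

Let $\GA^-$ say that the following four statements hold for every manifold
$X$ with an atlas and every stationary $E\subseteq\w_1$.

\begin{quotation}
$\CW^-$: \textit{If $X$ is hereditarily normal, no family of points
$p_\delta\in\cl{Y_\delta}$ $(\delta\in E)$ is left-separated.}

\smallskip\noindent
$\mathbf P^-$: \textit{Every family of points $p_\delta\in X$ $(\delta\in E)$
has a subfamily, indexed by a stationary set, that is left-separated or has
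countably compact closure.}

\smallskip\noindent
$\HS$: \textit{Countably compact, hereditarily separable subsets of $X$ are
compact.}

\smallskip\noindent
$\PPI^-$: \textit{If $X$ is of Type I, $Z\subseteq X$ is countably compact,
and $\langle Z\cap\partial Y_\alpha:\alpha\in C\rangle$ is irreducible for
some club $C$, then $Z\cap\partial Y_\alpha$ is a singleton for club many
$\alpha$.}
\end{quotation}

\begin{theorem}\label{top}
Under $\GA^-$, hereditarily normal manifolds of dimension $>1$ are
metrizable.
\end{theorem}

Theorem \ref{main} follows from this and the consistency of $\GA^-$
(Theorem \ref{cons}). Since $\GA$ implies $\GA^-$ (Proposition \ref{weaker}),
we also recover the theorem of \cite{DT} that $\GA$ suffices. Dow and Tall
show in addition that $\mathrm{PFA}(S)[S]$, for coherent $S$, implies $\GA$.
That implication is neither used nor reproved here.

Several ingredients are borrowed. The use of continua in the boundaries
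$\partial Y_\alpha$, of a Urysohn function on them, and of a Tychonoff plank
is due to Nyikos \cite{Nyikos}, and we follow its presentation in \cite{DT}.
Forcing with a Souslin tree that has been preserved through an iteration is
the method of Larson and Todorcevic \cite{LTo,Tod}, and our reflection
argument is modelled on Todorcevic's side-condition proofs. Lemma \ref{cw} is
a special case of a theorem of Larson and Tall \cite{LTa}. The device of
sequences that are forced to converge comes from \cite{DT}. Measuring is
Moore's principle, and its poset is standard; see \cite{EMM}.

The first lemma appears in \cite{DT} with a longer proof.

\begin{lemma}\label{continuum}
Let $X$ have dimension $>1$, let $M\prec H(\theta)$ be countable and contain
$X$ and its atlas, and let $Y=Y_{M\cap\w_1}$. Then each $x\in\partial Y$ lies
in a connected subset of $\partial Y$ with more than one point.
\end{lemma}

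\begin{proof}
Note that $M\cap Y$ is dense in $Y$, and that Lindel\"of subsets of $X$ that
belong to $M$ are contained in $Y$. In a chart, take a closed Euclidean ball
$B$ centered at $x$ whose boundary sphere $\Sigma$ meets $Y$. We show that
the component of $x$ in the compact set $B\cap\partial Y$ meets $\Sigma$.

If it does not, some clopen subset of $B\cap\partial Y$ contains $x$ and
misses $\Sigma$. So there is an open $O\ni x$ with
$\cl O\subseteq B\setminus\Sigma$ and $\partial O\cap\partial Y=\emptyset$.
The set $\partial O\cap Y$ is then compact. Cover it by finitely many balls
of $Y$ that miss $\Sigma$, and let $L\in M$ be their union.

The component $P$ of $x$ in $X\setminus L$ is open, so it meets $M\cap Y$ and
therefore belongs to $M$. As $x\notin Y$, $P$ is not Lindel\"of. Hence
$P\not\subseteq B$, and $P$ meets $\Sigma$. Since $\Sigma$ is connected and
misses $L$, we get $\Sigma\subseteq P$. Thus both $P\cap O$ and
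$P\setminus\cl O$ meet $Y$, and so contain points of $M$. Join two such points
by a path in $P$ that belongs to $M$. This path lies in $Y$ and crosses
$\partial O$, so it meets $L$, a contradiction.
\end{proof}

Suppose $X$ is of Type I, and fix a club $C$ of limit ordinals with
$\cl{Y_\alpha}\subseteq Y_\delta$ for $\alpha<\delta$ in $C$. If
$\alpha_n\nearrow\alpha$ in $C$, every cluster point of a sequence
$p_n\in Y_\alpha\setminus Y_{\alpha_n}$ lies in $\partial Y_\alpha$. It
follows that an unbounded countably compact set meets $\partial Y_\alpha$ for
club many $\alpha$, and that $\bigcup_{\alpha\in D}\partial Y_\alpha$ is
closed for each club $D\subseteq C$.

\begin{lemma}\label{plank}
Let $X$ be hereditarily normal and of Type I, let $Z\subseteq X$ be countably
compact, and let $f:X\to\mathbb R$ be continuous. Then $Z\cap f^{-1}(r)$ is
unbounded for only finitely many $r$.
\end{lemma}

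\begin{proof}
Otherwise, as $f[Z]$ is compact, there are $r_n\to r$ with $r_n\ne r$ and
each $Z_n=Z\cap f^{-1}(r_n)$ unbounded. Take a club $D\subseteq C$ such that
all $Z_n$ meet $\partial Y_\alpha$ for $\alpha\in D$. Let $D'$ be its set of
limit points and $F=\bigcup_{\alpha\in D'}\partial Y_\alpha$. The sets
$F\cap\bigcup_nZ_n$ and $f^{-1}(r)\setminus F$ are separated, so some open
$G$ contains the first while $\cl G$ misses the second.

Each $Z_n\setminus G$ is countably compact and misses $F$, hence is bounded.
Choose $\alpha\in D\setminus D'$ with all these sets inside $Y_\alpha$, and
pick $z_n\in Z_n\cap\partial Y_\alpha\subseteq G$. A cluster point of the
$z_n$ lies in $\cl G\cap f^{-1}(r)\cap\partial Y_\alpha$, and
$\partial Y_\alpha$ misses $F$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
A counterexample has a component that is not Lindel\"of. In it, choose charts
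$\varphi_\alpha$ recursively so that, for $\alpha>0$, the range of
$\varphi_\alpha$ contains a boundary point of $Y_\alpha$. Let
$X=\bigcup_{\alpha<\w_1}Y_\alpha$. Applying $\mathbf P^-$ to the manifold $G$
below, and $\CW^-$ to $X$, we get:
\begin{itemize}
\item[$(\dagger)$] If $G\subseteq X$ is open and
$p_\delta\in G\cap\partial Y_\delta$ for $\delta$ in a stationary set, then
stationarily many of the $p_\delta$ form a set whose closure is countably
compact and contained in $G$. This closure is of course unbounded.
\end{itemize}

First, $X$ is of Type I. By $\CW^-$, $\cl{Y_\beta}$ contains no uncountable
left-separated family, so it is hereditarily separable. If it were unbounded,
we could apply $(\dagger)$ to points
$p_\delta\in\cl{Y_\beta}\setminus Y_\delta$ $(\delta\ge\beta)$ and contradict
$\HS$. Fix $C$ as above.

Next, there is an unbounded countably compact $Z$ that does not contain two
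disjoint unbounded closed sets. If not, start with any set given by
$(\dagger)$ and split repeatedly. This gives disjoint unbounded closed
subsets $A_n,B_n$ of it with $A_{n+1}\cup B_{n+1}\subseteq B_n$. Take
continuous $f_n:X\to[0,1]$ equal to $1$ on $A_n$ and to $0$ on
$B_n\cup\bigcup_{i<n}A_i$. Then $\sum_n2^{-n}f_n$ equals $2^{-n}$ on $A_n$,
contrary to Lemma \ref{plank}.

Shrink $C$ so that $K_\alpha=Z\cap\partial Y_\alpha$ is non-empty for
$\alpha\in C$. This sequence is irreducible. Indeed, given
$p_\alpha\in K_\alpha$ for $\alpha$ in an unbounded set $H$, let $F$ be the
set of accumulation points of $\{p_\alpha:\alpha\in H\}$. It is an unbounded
closed subset of $Z$, and
$F\cap K_\delta\subseteq\cl{\{p_\alpha:\alpha\in H\cap\delta\}}$ for
$\delta\in C$. If $K_\delta\not\subseteq F$ for stationarily many $\delta$,
then $(\dagger)$ with $G=X\setminus F$ gives an unbounded closed subset of
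$Z$ disjoint from $F$, which is impossible.

By $\PPI^-$ and Lemma \ref{continuum}, for club many $\delta$ the set
$K_\delta$ is a singleton lying in a connected set
$J_\delta\subseteq\partial Y_\delta$ with more than one point. Pick
$y_\delta\in J_\delta\setminus Z$. By $(\dagger)$ with $G=X\setminus Z$, there
is a stationary $E$ such that $\cl{\{y_\delta:\delta\in E\}}$ misses $Z$. Let
$f:X\to[0,1]$ be continuous, $0$ on $Z$ and $1$ at these $y_\delta$. Then
$f[J_\delta]=[0,1]$ for $\delta\in E$, so we can choose $z_\delta\in J_\delta$
with the values $f(z_\delta)$ distinct. By $(\dagger)$ there is a stationary
$E'\subseteq E$ for which $Z'=\cl{\{z_\delta:\delta\in E'\}}$ is countably
compact. For each of the infinitely many condensation points $r$ of
$\{f(z_\delta):\delta\in E'\}$, the set $Z'\cap f^{-1}(r)$ is unbounded. This
contradicts Lemma \ref{plank}.
\end{proof}

The next fact is included only for comparison. The axioms making up $\GA$ are
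as follows. The first is $\mathfrak b>\w_1$. The axiom $\CW$ says that normal
first countable spaces are $\aleph_1$-collectionwise Hausdorff. The axiom
$\mathbf P_{22}$ says that a $P$-ideal on a stationary set contains all
countable subsets, or no infinite subset, of some stationary subset. Finally,
$\PPI^+$ puts a copy of $\w_1$ in every regular, first countable, sequentially
compact, non-compact space (and has a further clause that we do not need).

\begin{proposition}\label{weaker}
$\GA$ implies $\GA^-$.
\end{proposition}

\begin{proof}
By $\CW$, a discrete family as in $\CW^-$ would have disjoint open
neighborhoods. By pressing down, uncountably many of them would meet one
separable set $Y_\beta$. So $\CW^-$ holds.

For $\mathbf P^-$, consider the countable $a\subseteq E$ such that each ball
contains $p_\alpha$ for only finitely many $\alpha\in a$. They form a
$P$-ideal because $\mathfrak b>\w_1$. The first alternative of
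$\mathbf P_{22}$ gives a stationary discrete subfamily. Suppose $E'$ satisfies
the second and $\cl{\{p_\alpha:\alpha\in E'\}}$ contains an infinite closed
discrete set $\{q_n:n\in\w\}$. Choose $\alpha(n,m)\in E'$ with
$\lim_mp_{\alpha(n,m)}=q_n$. As $\mathfrak b>\w_1$, for some $f\in\w^\w$ the
set $\{\alpha(n,f(n)):n\in\w\}$ is an infinite member of the ideal, a
contradiction.

Since $\w_1$ is not separable, $\PPI^+$ gives $\HS$. For $\PPI^-$, take a copy
$\{w_\alpha:\alpha<\w_1\}$ of $\w_1$ in $Z$. Then $w_\alpha\in\partial
Y_\alpha$ on a club, and irreducibility gives
$Z\cap\partial Y_\delta=\{w_\delta\}$ on a club.
\end{proof}

\section{On homogeneous sets}\label{hom}

From now on $S$ is a normal Souslin tree: every node splits and has extensions
on all higher levels, and nodes on limit levels are determined by their
predecessors. We write $o(s)$ for the height of $s$, $S_\delta$ for the
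$\delta$th level, $s\le t$ when $t$ extends $s$, and $g$ for the generic
branch. We assume that there is a function $c$, from pairs of distinct nodes
of equal height into $\w$, such that
\[
c(s,t)\neq c(s',t')\quad\text{whenever }s<s'\text{ and }t<t'.
\]
Jensen and Johnsbr\aa ten \cite{JJ} constructed such a tree from
$\diamondsuit$; see also \cite{MP}.

Recall that $S$ adds no countable sequences of ground model sets, and that
every club in $V[g]$ contains one from $V$. If $M\prec H(\theta)$ is countable
and $S\in M$, then each node of height $M\cap\w_1$ is $(M,S)$-generic,
$M[g]\prec H(\theta)^{V[g]}$, and $M[g]\cap V=M$. The fact about clubs has
two immediate consequences.
\begin{itemize}
\item[(S1)] A node $s$ forces $\dot A$ to be stationary if and only if, for
each $s'\ge s$, stationarily many $\delta$ are forced into $\dot A$ by some
extension of $s'$. So this persists to proper extensions in which $S$ is
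Souslin.
\item[(S2)] If $A$ is stationary and $s_\delta\in S$ for $\delta\in A$, then
some node forces that $A_g=\{\delta\in A:s_\delta\in g\}$ is stationary.
\end{itemize}

Call a poset \emph{good} if it is proper, keeps $S$ Souslin, has size at most
$2^{\aleph_1}$, and has Shelah's $\aleph_2$-p.i.c.\ \cite[VIII.2]{Sh}. We
verify this by the following criterion.

\begin{lemma}\label{good}
Let $|P|\le2^{\aleph_1}$. Suppose that whenever $h:M\to M'$ is an isomorphism
of countable elementary submodels of a large $H(\theta)$, $M$ contains $S$ and
the parameters defining $P$, $h(P)=P$, and $p\in M\cap P$, there is a $q$
extending $p$ and $h(p)$ such that
\begin{enumerate}
\item $(q,t)$ is $(M,P\times S)$-generic for each $t\in S_{M\cap\w_1}$;
\item for each $r\in M\cap P$, $q$ forces that $r$ is in the generic filter if
and only if $h(r)$ is.
\end{enumerate}
Then $P$ is good.
\end{lemma}

\begin{proof}
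Taking $h$ to be the identity, (1) makes $q$ an $(M,P)$-generic condition. If
$\dot A\in M$ names a maximal antichain of $S$, apply (1) to the dense set of
$(r,u)$ such that $r$ forces $u$ to extend a member of $\dot A$. It shows that
$q$ forces each node of height $M\cap\w_1$ to extend a member of $\dot A$, so
that $\dot A$ is countable.

The p.i.c.\ asks for an $(M,P)$-generic extension of $p$ and $h(p)$ satisfying
(2), for certain $h:M\to M'$ with $h(P)=P$. By elementarity such an $M$
contains parameters of the required kind that define $P$.
\end{proof}

Note that, with $\delta=M\cap\w_1$, any isomorphism $h$ fixes the hereditarily
countable members of $M$, and sends each club $D\in M$ to a club that agrees
with $D$ up to and including $\delta$.

We now describe the structures that our main poset acts on. Let $C$ be a club
of limit ordinals. For $t\in S$ with $o(t)\in C$, let $T_t$ be pairwise
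disjoint, non-empty, countable sets, with union $T$. For $y\in T_t$ we say
that $y$ lies \emph{over} $\pi(y)=t$ and has \emph{level} $o(y)=o(t)$. Write
$z\prec y$ if $\pi(z)<\pi(y)$. Let $E\subseteq C$ be stationary, and for
$\delta\in E$ let $x_\delta\in T$ have level $\delta$ and let
\[
x_\delta\in W_\delta\subseteq\{x_\delta\}\cup\{z:z\prec x_\delta\}.
\]
A \emph{neighborhood} of $y\in T$ is a set
$\{z:z\prec y\}\cap\bigcap_{\gamma\in\Gamma}W_\gamma$, where $\Gamma$ is a
finite, possibly empty, set of ordinals $\gamma$ with $y\in W_\gamma$.

\begin{definition}\label{system}
These data form a \textbf{system} if the following hold.
\begin{enumerate}
\item[(a)] For each neighborhood $W$ of each $y$ there is $\beta<o(y)$ such
that $W$ meets $T_{\pi(y)\res\alpha}$ for all $\alpha\in C$ with
$\beta<\alpha<o(y)$.
\item[(b)] $S$ forces: if $H\subseteq\{z:\pi(z)\in g\}$ and the levels of the
members of $H$ form a stationary set, then for club many $\delta$, $H$ meets
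every neighborhood of every member of $T_{g\res\delta}$.
\end{enumerate}
A set $A\subseteq E$ is \textbf{homogeneous} if $x_\alpha\in W_\delta$ whenever
$\alpha,\delta\in A$ and $x_\alpha\prec x_\delta$.
\end{definition}

\begin{quotation}
$\Hom$: \textit{Every system has a stationary homogeneous set.}
\end{quotation}

\begin{theorem}[CH]\label{force}
For each system, some good poset adds a stationary homogeneous set.
\end{theorem}

\begin{proof}
We may assume $T\subseteq\w_1$. Enumerate $H(\w_1)$ in type $\w_1$. A condition
$p\in P$ consists of finite sets $a\subseteq C$ (the \emph{levels} of $p$),
$e\subseteq a\cap E$ and $F\subseteq T$, and, for each $\alpha\in a$, a club
$D_\alpha\subseteq\w_1$ and a non-empty countable family $\mc G_\alpha$ of
subsets of $\alpha$ closed under finite intersections. Say that $p$
\emph{accepts} a club $D$ at $\alpha\in a$ if $\alpha\in D$ and $D$ includes a
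member of $\mc G_\alpha$. We require:
\begin{enumerate}
\item the members of $F$ have levels in $a$ and lie over distinct nodes, and
$x_\gamma\in F$ for $\gamma\in e$;
\item if $\gamma\in e$ and $\alpha\in a\cap\gamma$, then $F\cap W_\gamma$ has a
member over $\pi(x_\gamma)\res\alpha$;
\item if $\alpha<\gamma$ are in $a$, then $p$ accepts $D_\alpha$ at $\gamma$,
and $\mc G_\alpha$ has index less than $\gamma$ in the enumeration.
\end{enumerate}
A condition is extended by enlarging $a,e,F$ and shrinking the clubs, keeping
the existing $\mc G_\alpha$ unchanged. By (1) and (2), the union $A$ of the
sets $e$ in the generic filter is homogeneous.

Let $M\prec H(\theta)$ be countable and contain all the parameters, and let
$\delta=M\cap\w_1$. Put
\[
\mc G^M=\{D\cap\delta:D\in M\text{ a club}\},\qquad
D^M=\bigcap\{D:D\in M\text{ a club}\}.
\]
Say that $q$ \emph{marks} $M$ if $\delta$ is a level of $q$,
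$\mc G_\delta=\mc G^M$, and $D_\delta\subseteq D^M$. Then $q$ accepts every
club in $M$ at each of its levels $\ge\delta$, and its extensions also mark
$M$.

\begin{claim}\label{generic}
If $q$ marks $M$, then $(q,t)$ is $(M,P\times S)$-generic for all
$t\in S_\delta$.
\end{claim}

Let $\mc D\in M$ be dense and open in $P\times S$. It suffices to take
$(q,s)\in\mc D$, with $q$ marking $M$ and $o(s)$ above all levels of $q$, and
to find a compatible member of $\mc D\cap M$. Unadorned $a,e,F,D_\alpha$ refer
to $q$. Let $a_0=a\cap\delta$, and let $\delta=\delta_1<\dots<\delta_k$ be the
other levels. By (3), the part of $q$ on $a_0$, without its clubs, belongs to
$M$. Enlarging $F$ if necessary, assume that it has a member $y_i$ over
$s\res\delta_i$ for each $i$. Let $m$ bound all values $c(\pi(y_i),\pi(y))$ for
$y\in F\setminus\{y_i\}$ of level $\delta_i$.

Let $R$ be the set of members of $F$ of level $\delta$. For $y\in R$, let
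$W(y)$ be the neighborhood of $y$ determined by the $\gamma\in e$ with
$\pi(y)\le\pi(x_\gamma)$; by (1) and (2), $y\in W_\gamma$ for these $\gamma$.
Choose a club $D\in M$, contained in $C$ and lying above $a_0$, such that each
$\alpha\in D\cap\delta$ satisfies:
\begin{enumerate}
\item[(i)] $\alpha\in D_\beta$ for all $\beta\in a_0$;
\item[(ii)] the nodes $\pi(y)\res\alpha$ for $y\in R$ are distinct, and $W(y)$
meets $T_{\pi(y)\res\alpha}$;
\item[(iii)] $c(s\res\alpha,\pi(y)\res\alpha)>m$ for $y\in R\setminus\{y_1\}$.
\end{enumerate}
We can arrange (i) because $q$ accepts $D_\beta$ at $\delta$. The other two
hold for all large $\alpha\in C\cap\delta$: (ii) by normality and (a), and
(iii) because $c$ is one-to-one along the predecessors of a pair.

Say that $(r,u)\in\mc D$ is \emph{like} $(q,s)$, with \emph{trace}
$(z_1,\dots,z_k)$, if:
\begin{itemize}
\item the levels of $r$ are those in $a_0$ and $k$ further ones
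$\alpha_1<\dots<\alpha_k<o(u)$;
\item $r$ agrees with $q$ on $a_0$, except perhaps for the clubs;
\item $r$ accepts $D$ at each $\alpha_i$;
\item $z_i\in F^r$ lies over $u\res\alpha_i$, and $c(\pi(z_i),\pi(z))\le m$ for
all other $z\in F^r$ of level $\alpha_i$.
\end{itemize}
This is definable from parameters in $M$, and $(q,s)$ itself qualifies, with
trace $(y_1,\dots,y_k)$.

Work in $V[g]$ with $s\in g$. Call a sequence of length $k$ \emph{large} if it
is the trace of some $(r,u)$ like $(q,s)$ with $u\in g$. Call a shorter
sequence $\tau$ large if $\{o(z):\tau^\frown z\text{ is large}\}$ is
stationary. By diagonal intersection there is a club $D^*$ such that $\tau$ is
large whenever $\tau^\frown z$ is large, $o(z)\in D^*$, and $o(z)$ exceeds the
levels in $\tau$. We can take $D^*\in M[g]$, and then shrink it to a club in
$M$. So all $\delta_i$ lie in $D^*$, and by downward induction every initial
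segment of $(y_1,\dots,y_k)$ is large, including the empty one.

If $\tau\in M$ is large and of length less than $k$, then
$H=\{z:\tau^\frown z\text{ is large}\}$ is in $M[g]$. The club given by (b) can
be taken in $M[g]$, so it contains $\delta$. Hence $H$ meets $W(y_1)$, which is
a subset of $M$. In $k$ steps we obtain a large $(z_1,\dots,z_k)$ with all
$z_i\in W(y_1)$. By elementarity it is the trace of some $(r,u)\in M$ with
$u\in g$, and so $u<s$.

Take the union of $q$ and $r$, intersecting their clubs on $a_0$. For each
$y\in R\setminus\{y_1\}$ and each $i$, add to it one member of $W(y)$ over
$\pi(y)\res\alpha_i$, using (ii). By (iii), $F^r$ has no member over that node,
so (1) holds. For (2), the only new cases have $\gamma\in e\setminus\delta$ and
$\alpha=\alpha_i$. If $y\in R$ lies over $\pi(x_\gamma)\res\delta$, then
$W(y)\subseteq W_\gamma$, and the witness is $z_i$ when $y=y_1$ and the added
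element otherwise.

For (3), the clubs and families of $r$ belong to $M$. So the clubs are accepted
at each $\delta_j$, and the families have index less than $\delta$. For
$\beta\in a_0$, the club $D_\beta$ includes $D\cap\delta$ by (i), so it is
accepted at each $\alpha_i$. We thus have a common extension of $q$ and $r$,
and Claim \ref{generic} is proved.

\begin{claim}\label{pic}
For every isomorphism $h:M\to M'$ and $p\in M\cap P$ there is a $q$ as in
Lemma \ref{good}.
\end{claim}

The map $h$ changes only the clubs of a condition in $M$, and only above
$\delta$. Also $\mc G^M=\mc G^{M'}$. Obtain $q$ from $p$ by replacing each
$D_\alpha$ with $D_\alpha\cap h(D_\alpha)$ and adding the level $\delta$, with
$\mc G_\delta=\mc G^M$ and $D_\delta=D^M\cap D^{M'}$. Then $q$ extends $p$ and
$h(p)$, and it marks $M$, so Claim \ref{generic} applies.

Suppose $q'$ extends both $q$ and some $r\in M\cap P$, and let $\alpha$ be a
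level of $r$. Then $q'$ accepts $h(D^r_\alpha)$ at each of its levels
$\gamma>\alpha$. For $\gamma\le\delta$ this is because $h(D^r_\alpha)$ agrees
with $D^r_\alpha$ there, and for $\gamma>\delta$ because it includes
$D^{q'}_\delta$. So we may intersect each $D^{q'}_\alpha$ with $h(D^r_\alpha)$,
and this extends $q'$ to a condition extending $h(r)$. The same argument works
with $r$ and $h(r)$ exchanged. This proves Claim \ref{pic}.

\medskip
Finally, some condition forces $A$ to be stationary. Otherwise there is a name
for a club disjoint from $A$. Take $M$ containing this name, with
$\delta\in E$. The condition that marks $M$ and has $a=e=\{\delta\}$ and
$F=\{x_\delta\}$ is $(M,P)$-generic. It therefore forces $\delta$ into both $A$
and the club, which is absurd. The two claims apply equally to the set of
extensions of a fixed condition, so the extensions of a condition forcing $A$
to be stationary form the required good poset.
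\end{proof}

\section{On Measuring}

\begin{quotation}
$\Meas$: \textit{If $A_\delta$ is a closed subset of $\delta$ for each
$\delta<\w_1$, there is a club $C$ such that, for each limit point $\delta$ of
$C$, some final segment of $C\cap\delta$ is contained in $A_\delta$ or is
disjoint from it.}
\end{quotation}

We say that $C$ \emph{measures} the $A_\delta$. By intersecting clubs, one can
measure countably many closed subsets of each $\delta$ at once.

\begin{lemma}\label{meas}
For each such sequence, some good poset adds a club that measures it.
\end{lemma}

\begin{proof}
Let $P$ consist of pairs $(b,D)$, where $D$ is a club and $b$ is a countable
closed subset of $\w_1$ that measures $A_\delta$ at each of its limit points
$\delta$. Extend $(b,D)$ by end-extending $b$ with points of $D$ and shrinking
$D$. The union of the first coordinates in the generic filter is the desired
club.

Let $M,h,p$ be as in Lemma \ref{good} and $\delta=M\cap\w_1$. List as
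$(\mc D_n,t_n)$ all pairs of a dense open $\mc D_n\subseteq P\times S$ in $M$
and a node $t_n\in S_\delta$. We build successive extensions
$p_n=(b_n,D_n)\in M$ of $p$, such that $(p_{n+1},u)\in\mc D_n$ for some
$u<t_n$.

If some club $D\in M$ has $D\cap\delta\subseteq A_\delta$, get $p_0$ by
intersecting the club of $p$ with $D$. The $p_{n+1}$ then exist because $t_n$
is $(M,S)$-generic, and all new points lie in $A_\delta$.

Otherwise let $p_0=p$. Given $p_n$, the case assumption lets us choose a
countable $N\prec H((2^{\aleph_1})^+)$ in $M$, containing $P,S,p_n,\mc D_n$,
with $\gamma=N\cap\w_1\notin A_\delta$. Take $\beta<\gamma$ with
$[\beta,\gamma)\cap A_\delta=\emptyset$. Since $t_n\res\gamma$ is
$(N,S)$-generic, there is $(p_{n+1},u)\in\mc D_n\cap N$ with $u<t_n$ and
$p_{n+1}$ extending $(b_n,D_n\setminus\beta)$. All new points lie outside
$A_\delta$.

In both cases $\sup\bigcup_nb_n=\delta$ by density, and
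\[
q=\Bigl(\{\delta\}\cup\bigcup_nb_n,\ \bigcap_n(D_n\cap h(D_n))\Bigr)
\]
is a condition extending every $p_n$ and $h(p_n)$. This gives (1) of Lemma
\ref{good}. For $r\in M\cap P$, some $p_n$ extends $r$ or is incompatible with
it, and $h(p_n)$ is related to $h(r)$ in the same way. This gives (2).
\end{proof}

\section{On $\CW^-$, $\mathbf P^-$ and $\PPI^-$}

Label a point of a manifold $X$ by the pair $(\xi,v)$, where $\xi$ is least
such that the point has the form $\varphi_\xi(v)$. The manifold is \emph{coded}
by its transition maps, each of which is given by a real. A closed set is
coded by the set of balls that miss it.

Suppose that $s_0\in S$ forces $X$ to be a manifold with an atlas. Since $S$ is
ccc and adds no reals, there is a club $C_0$ of limit ordinals above $o(s_0)$
such that each $t\ge s_0$ of height $\delta\in C_0$ decides $Y_\delta$. Write
$Y_t$ for the resulting ground model manifold. If $t\le s$, then $Y_t$ is an
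open subspace of $Y_s$. Given names for open or closed sets $K_\alpha$
$(\alpha<\w_1)$, we may also assume that $t$ decides $K_\alpha\cap Y_\delta$
for all $\alpha<\delta$.

\begin{lemma}\label{cw}
$S$ forces $\CW^-$.
\end{lemma}

\begin{proof}
Let $s_0$ force that $\langle p_\delta:\delta\in\dot E\rangle$ is a
counterexample; we may assume it is discrete. For each $\delta$ choose
$\delta^*>\delta$ in $C_0$ such that each $s\ge s_0$ of height $\delta^*$
decides whether $\delta\in\dot E$ and, if so, decides $p_\delta$ to be a point
of $Y_s$. Fix an immediate successor $s^+$ of each node $s$, and let $\dot E_0$
name $\{\delta\in\dot E:(g\res\delta^*)^+\in g\}$.

By hereditary normality there is a name for an open set $G$ that contains
$p_\delta$ for $\delta\in\dot E_0$, and whose closure omits the other
$p_\delta$. As $p_\delta\in\cl{Y_\delta}$, it is forced that, for
$\delta\in\dot E$,
\[
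\delta\in\dot E_0\iff p_\delta\in\cl{G\cap Y_\delta}.
\]
For club many $\delta$, the nodes of height $\delta$ above $s_0$ decide
$G\cap Y_\delta$. For one such $\delta$, some $s\ge s_0$ of height $\delta^*$
forces $\delta\in\dot E$. Then $s$ decides the right side, which can be
computed in $Y_s$. But $s$ splits, so it does not decide the left side.
\end{proof}

\begin{lemma}\label{pminus}
$\Hom$ implies that $S$ forces $\mathbf P^-$.
\end{lemma}

\begin{proof}
Let $s_0$ force that $\langle p_\delta:\delta\in\dot E\rangle$ is a
counterexample. For the stationary set $E$ of those $\delta\in C_0$ for which
it is possible, choose $s_\delta\ge s_0$ forcing $\delta\in\dot E$. Extend it so
that its height is in $C_0\setminus\delta$ and it decides $p_\delta$ to be an
interior point of a ball $U_\delta$ of $Y_{s_\delta}$. Take a club
$C\subseteq C_0$ such that $o(s_\alpha)<\delta$ whenever $\alpha<\delta\in C$,
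and replace $E$ by $E\cap C$.

Let each $T_t$ contain a dummy element, and add one more element $x_\delta$
over $s_\delta\res\delta$ for $\delta\in E$. Put
\[
W_\delta=\{x_\delta\}\cup\{z:z\prec x_\delta\}\setminus
\{x_\alpha:\alpha<\delta,\ s_\alpha<s_\delta,\ p_\alpha\in U_\delta\}.
\]
The dummy elements give (a).

Let $H\in V[g]$ be as in (b). If $H$ contains a dummy element, or an $x_\alpha$
with $s_\alpha\notin g$, then that element lies in every neighborhood of every
higher element over $g$. Otherwise $H=\{x_\alpha:\alpha\in E'\}$, where $E'$ is
stationary and $s_\alpha\in g$ for $\alpha\in E'$. Then $s_0\in g$, so
$\cl{\{p_\alpha:\alpha\in E'\}}$ contains a countably infinite closed discrete
set $Q$, and $Q\in V$. For all large $\delta\in C$, we have
$Q\subseteq Y_\delta\cap\cl{\{p_\alpha:\alpha\in E'\cap\delta\}}$, and
$t=g\res\delta$ forces $Q$ to be closed and discrete.

Consider a neighborhood of a member of $T_t$, determined by $\Gamma$. For
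$\gamma\in\Gamma$ we have $s_\gamma\ge t$, so the compact set $U_\gamma$
contains only finitely many points of $Q$. Hence the open set
$Y_t\setminus\bigcup_{\gamma\in\Gamma}U_\gamma$ meets $Q$, and so contains some
$p_\alpha$ with $\alpha\in E'\cap\delta$. This $x_\alpha$ is in the
neighborhood, which proves (b).

Take a stationary homogeneous $A$ and, by (S2), a generic $g$ with $A_g$
stationary. Then $s_0\in g$, and $p_\alpha\notin U_\delta$ for $\alpha<\delta$
in $A_g$. So $\langle p_\delta:\delta\in A_g\rangle$ is left-separated, a
contradiction.
\end{proof}

The next lemma serves for both $\PPI^-$ and $\HS$.

\begin{lemma}\label{irr}
Let $s_0$ force that $Z\subseteq X$ is countably compact, and that
$\langle K_\alpha:\alpha\in C_0\rangle$ is an irreducible sequence of closed
separable subsets of $Z$, stationarily many of which are not singletons.
Suppose that either
\begin{enumerate}
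\item[(I)] $s_0$ forces that the $K_\alpha$ decrease, with intersections taken
at limits; or
\item[(II)] $\Meas$ holds, and $s_0$ forces that $X$ is of Type I and
$K_\alpha=Z\cap\partial Y_\alpha$.
\end{enumerate}
Then there are a system and, for $\delta\in E$, a node $s_\delta\ge s_0$, a
point $p_\delta$ and a ball $U_\delta$ of $Y_{s_\delta}$ such that:
\begin{enumerate}
\item $s_\delta$ forces that $p_\delta\in K_\delta$ and
$K_\delta\not\subseteq U_\delta$;
\item $p_\alpha\in U_\delta$ whenever $\alpha<\delta$ lie in a homogeneous set
and $s_\alpha,s_\delta$ are comparable.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $C_0$ so that it decides the $Y_\delta$ and $K_\alpha\cap Y_\delta$ as
above and, in case (II), so that $\cl{Y_\alpha}\subseteq Y_\delta$ is forced for
$\alpha<\delta$ in $C_0$. Over nodes not above $s_0$, let $T_t$ be a singleton.
All other nodes in this proof extend $s_0$.

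In case (I) let $C_1=C_0$. In case (II), for $\delta\in C_0$ let $\delta^+$ be
the next member of $C_0$. For $t\in S_\delta$, let $\mc L_t$ be the countable
family of sets $Y_t\cap B_1\cap\dots\cap B_k$ $(k\ge0)$, where each $B_i$ is a
ball of $Y_{u_i}$ for some $u_i\ge t$ of height $\delta^+$. Each $L\in\mc L_t$
is closed in $Y_t$, and $Z\cap\cl{Y_\alpha}$ is compact for $\alpha<\delta$.
Therefore
\[
A_{t,L}=\{\alpha\in C_0\cap\delta:t\text{ forces }L\cap K_\alpha\ne\emptyset\}
\]
is closed in $\delta$. Let $C_1\subseteq C_0$ be a club measuring all the
$A_{t,L}$.

A \emph{$\delta$-sequence} is a sequence of points
$q_n\in K_{\alpha_n}\cap Y_\delta$, where $\alpha_n\in C_1$ and
$\alpha_n\nearrow\delta$. In either case its cluster points lie in $K_\delta$.
Apply irreducibility to one choice of points from the $K_\alpha$
$(\alpha\in C_1)$ and to all its final segments. This gives a ground model club
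$C_2$ of limit points of $C_1$ such that, for $\delta\in C_2$, every point of
$K_\delta$ is forced to be the limit of a $\delta$-sequence.

Let $t\in S_\delta$ with $\delta\in C_2$. The $\delta$-sequences lie in the
ground model and are determined by $t$. Each has a subsequence that $t$ forces
to converge. To see this, use sequential compactness to choose recursively an
antichain of nodes $u_\eta\ge t$ and almost decreasing infinite sets
$I_\eta\subseteq\w$, such that $u_\eta$ forces convergence along $I_\eta$. The
antichain becomes maximal above $t$ at a countable stage, and we take a
pseudo-intersection of the $I_\eta$.

Since $K_\delta$ is separable and $S$ is ccc, there is therefore a countable set
$T_t$ of $\delta$-sequences that $t$ forces to converge, and whose limits $t$
forces to be dense in $K_\delta$. We tag them by $t$ to keep these sets
disjoint. Choose a club $C\subseteq C_2$ such that each $t$ with height in $C$
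decides, as a point of $Y_t$, the limit $\lim z$ of every $z$ lying over a
node strictly below $t$. From now on we use only the levels in $C$.

Let $E$ be the stationary set of $\delta\in C$ for which some node $s_\delta$
forces $|K_\delta|>1$. Extend $s_\delta$ to height at least $\delta$, and pick
any $x_\delta$ over $s_\delta\res\delta$. Extend it again, to a height in $C_0$
above $\delta$, so that it decides $p_\delta=\lim x_\delta$ and a ball
$U_\delta$ of $Y_{s_\delta}$ that has $p_\delta$ in its interior and satisfies
(1). Put
\[
W_\delta=\{x_\delta\}\cup\{z\prec x_\delta:s_\delta\text{ forces }
\lim z\in\operatorname{int}U_\delta\}.
\]
Then (2) is clear, and it remains to check (a) and (b). Both are trivial over
nodes not above $s_0$.

Let $y\in T_t$ have level $\delta$. The neighborhood of $y$ determined by
$\Gamma$ is $\{z\prec y:\lim z\in O\}$, where
$O=Y_t\cap\bigcap_{\gamma\in\Gamma}\operatorname{int}U_\gamma$ and limits are as
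decided by $t$. The open set $O\subseteq Y_t$ contains almost all terms of $y$,
since each $s_\gamma$ forces $\lim y\in\operatorname{int}U_\gamma$. We claim:
\begin{itemize}
\item[$(*)$] $t$ forces that $O$ meets $K_\alpha$ for all large
$\alpha\in C_1\cap\delta$.
\end{itemize}
In case (I) this holds because the $K_\alpha$ decrease. In case (II), $\lim y$
is forced to lie in $Y_{\delta^+}$. So for $\gamma\in\Gamma$ there is a ball
$B_\gamma\subseteq\operatorname{int}U_\gamma$ of $Y_{s_\gamma\res\delta^+}$ that
contains almost all terms of $y$. Then
$L=Y_t\cap\bigcap_{\gamma\in\Gamma}B_\gamma$ belongs to $\mc L_t$, lies in $O$,
and contains almost all terms of $y$. Thus $A_{t,L}\cap C_1$ is cofinal in
$\delta$. As $C_1$ measures $A_{t,L}$, we get $(*)$.

Now (a) follows from $(*)$, because the limits of the members of
$T_{t\res\alpha}$ are dense in $K_\alpha$. Given $H$ as in (b), irreducibility
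yields a club $D\subseteq C$ such that
$K_\alpha\subseteq\cl{\{\lim z:z\in H,\ o(z)<\alpha\}}$ for $\alpha\in D$. If
$\delta$ is a limit point of $D$ and $t=g\res\delta$, then by $(*)$ each $O$ as
above meets $K_\alpha$ for some $\alpha\in D\cap\delta$. So $O$ contains
$\lim z$ for some $z\in H$ of level below $\delta$. This proves (b).
\end{proof}

\begin{corollary}\label{ppi}
$\Hom$ and $\Meas$ imply that $S$ forces $\PPI^-$.
\end{corollary}

\begin{proof}
If $s_0$ forces a counterexample, apply case (II) of Lemma \ref{irr}. Take a
stationary homogeneous $A$ and a generic $g$ with $A_g$ stationary. By
irreducibility, some $\delta\in A_g$ has
$K_\delta\subseteq\cl{\{p_\alpha:\alpha\in A_g\cap\delta\}}\subseteq U_\delta$.
This contradicts (1).
\end{proof}

\section{On the consistency of $\GA^-$}\label{con}

Counterexamples to $\HS$ will be destroyed at intermediate stages, where CH is
available.

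\begin{lemma}[CH]\label{ch}
Let $Z\subseteq X$ be countably compact, hereditarily separable and not
compact. Then there is a decreasing irreducible sequence of unbounded closed
sets $K_\alpha\subseteq Z\setminus Y_\alpha$ $(\alpha<\w_1)$, with
intersections taken at limits.
\end{lemma}

\begin{proof}
Let $\mc F$ be a maximal family of closed subsets of $Z$ that has the finite
intersection property and contains all the sets $Z\setminus Y_\alpha$. Closed
subsets of $Z$ are separable and $|Z|\le\aleph_1$, so by CH we can write
$\mc F=\{F_\xi:\xi<\w_1\}$. Put
$K_\alpha=(Z\setminus Y_\alpha)\cap\bigcap_{\xi<\alpha}F_\xi$. These sets are
non-empty by countable compactness, and since they decrease they are unbounded.

If $p_\alpha\in K_\alpha$ for $\alpha$ in an unbounded set $H$, then
$\cl{\{p_\alpha:\alpha\in H\}}$ meets every $F_\xi$. So it belongs to $\mc F$
and includes $K_\delta$ for all large $\delta$. By hereditary separability it
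equals $\cl{\{p_\alpha:\alpha\in H\cap\delta\}}$ for all large $\delta$.
\end{proof}

We use two published theorems on countable support iterations.
\begin{itemize}
\item If each iterand is proper and keeps $S$ Souslin, then so does the
iteration (Miyamoto \cite{Mi}; see also \cite{LTo}).
\item Under CH, an iteration of length $\w_2$ of posets with the
$\aleph_2$-p.i.c.\ is $\aleph_2$-cc, and each of its proper initial segments
forces CH (Shelah \cite[VIII.2]{Sh}).
\end{itemize}

\begin{theorem}\label{cons}
Assume GCH and $\diamondsuit$. Then $\GA^-$ holds in some forcing extension.
\end{theorem}

\begin{proof}
Fix $S$ and $c$ as in \S\ref{hom}. We iterate good posets with countable
support for $\w_2$ steps, obtaining models $V_\beta$ $(\beta<\w_2)$ and a final
model $V^*$. By the theorems just quoted, $S$ stays Souslin, each $V_\beta$
satisfies CH and $2^{\aleph_1}=\aleph_2$, and each member of $H(\w_2)^{V^*}$
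lies in some $V_\beta$. Also $V^*$ is a proper extension of each $V_\beta$. By
the usual bookkeeping, each member of $H(\w_2)^{V^*}$ is presented at some stage
$\beta$ at which it belongs to $V_\beta$. Working in $V_\beta$, we act as
follows.
\begin{enumerate}
\item Given a sequence of closed sets $A_\delta\subseteq\delta$, use Lemma
\ref{meas}.
\item Given a system, use Theorem \ref{force}.
\item Suppose we are given a node $s_0$ and an $S$-name that $s_0$ forces to
code a counterexample $(X,Z)$ to $\HS$. Apply Lemma \ref{ch} in the extension
by $S$, form the system of Lemma \ref{irr}(I), and use Theorem \ref{force} on
it.
\end{enumerate}
At other stages we force trivially.

Clearly $V^*$ satisfies $\Meas$. A system in $V^*$ is a system in each
$V_\beta$ that contains it: (a) is absolute, and a failure of (b) would persist
to $V^*$ by (S1). Homogeneous sets stay stationary, so $V^*$ satisfies $\Hom$.
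By Lemmas \ref{cw} and \ref{pminus} and Corollary \ref{ppi}, $S$ forces
$\CW^-$, $\mathbf P^-$ and $\PPI^-$ over $V^*$.

Suppose that $s_0$ forces over $V^*$ that $(X,Z)$ is a counterexample to $\HS$,
and let $\beta$ be a stage at which $s_0$ and a name for its code are presented.
Let $g\ni s_0$ be generic over $V^*$. In $V_\beta[g]$ the code defines the
manifold of those points of $X$ whose coordinates lie in $V_\beta$, together
with the trace of $Z$ on it. This trace is again a counterexample to $\HS$, for
three reasons.
\begin{itemize}
\item It is countably compact, because each sequence in $Z$ has infinitely many
terms in some ball, and this is absolute.
\item It is hereditarily separable, because an uncountable left-separated family
would remain one in $V^*[g]$.
\item It is unbounded, because for each $\alpha$ some ball meets
$Z\setminus Y_\alpha$, and the non-emptiness of a coded compact set is absolute.
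\end{itemize}
So we acted as in (3) at stage $\beta$, and the resulting homogeneous set $A$ is
stationary in $V^*$.

By (S2), choose $g$ generic over $V^*$ with $A_g$ stationary; then $s_0\in g$.
The points $p_\alpha\in Z\setminus Y_\alpha$ $(\alpha\in A_g)$ form an unbounded
set. By hereditary separability, for some $\delta\in A_g$ those with
$\alpha<\delta$ are dense in this set. They all lie in the ball $U_\delta$, by
Lemma \ref{irr}(2), so the whole set does. This contradiction shows that $S$
forces $\HS$ over $V^*$, and hence that it forces $\GA^-$.
\end{proof}

Since GCH and $\diamondsuit$ hold in $L$, Theorems \ref{top} and \ref{cons}
prove Theorem \ref{main}.

\end{document}
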